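\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mv}{\mathbf m}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title{\textbf{The Range of Mean Values of Spatial Face-to-Face Tessellations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological mean values of a stationary face-to-face tessellation of $\R^3$ by convex polytopes are functions of three parameters: the mean numbers of edges at a vertex, of plates around an edge and of vertices of a plate. The set of all possible parameter triples is determined up to its boundary. It is shown that exactly one inequality has to be added to the classical constraints, and that every triple satisfying all inequalities strictly belongs to an ergodic tessellation. In projective coordinates the range is a polytope with seven corners. Near two of them, cells have many vertices and vertices lie in many cells at the same time. These two corners are reached by two different constructions, one with simplicial and one with simple cells.
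\end{abstract}

\section{Introduction}

Among the first characteristics computed for any model of a random tessellation are its topological mean values, such as the mean number of vertices of the typical cell. In the plane it has long been known which values are possible \cite{KM}. For a face-to-face tessellation of $\R^3$ all these mean values can be expressed by three of them, see Mecke \cite{Mecke} and \cite[Sect.~10.1]{SW}. Weiss and Cowan \cite{WC} chose for this purpose the mean number $\mu_{VE}$ of edges at a vertex, the mean number $\mu_{EP}$ of plates around an edge and the mean number $\mu_{PV}$ of vertices of a plate, and they extended the theory to tessellations that are not face-to-face. Which parameter values actually occur is a much harder question. Schreiber and Th\"ale \cite[Sect.~4]{ST} met it in their study of shape-driven nested Markov tessellations. There $\mu_{VE}=4$, $\mu_{EP}=3$ and $9/2\le\mu_{PV}<6$. They asked whether the upper bound can be approached, and they pointed to the general problems raised in \cite{WC}.

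The range has remained undetermined even in the classical face-to-face case. Cowan and Weiss \cite{CW} derived necessary conditions. Domokos and L\'angi \cite{DL} asked for the possible pairs formed by the mean number $\mu_{VC}$ of cells at a vertex and the mean number $\mu_{CV}$ of vertices of a cell. They conjectured that the harmonic degree $(\mu_{VC}^{-1}+\mu_{CV}^{-1})^{-1}$ always lies in $(3,4]$ and proved the lower bound $28/13$. The parallel problem for $4$-polytopes goes back to Bayer \cite{Bayer}, who described a polyhedral cone containing all their flag vectors. In that context Ziegler \cite{Z02} asked whether the fatness, that is, the ratio of edges and plates to vertices and cells, is bounded for convex tilings of space. His polytopes of fatness close to $9$ \cite{Z04} yield tessellations of harmonic degree close to $16$. Arbitrarily large fatness was obtained in \cite{EKZ,Hinman} for topological spheres, whose cells need not be convex.

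The main purpose of this paper is to determine the range of $(\mu_{VE},\mu_{EP},\mu_{PV})$ for stationary face-to-face tessellations, up to its boundary. It turns out to be the whole of Bayer's cone, in its homogeneous form. On the one hand we prove the missing inequality, which is the counterpart of Kalai's inequality for polytopes \cite{Kalai}. On the other hand we approach all seven extreme rays of the cone. Five of them are reached by known methods. The other two bound a face on which the fatness is infinite. A single family of increasing fatness therefore answers Ziegler's question for tilings but does not determine the range. One needs two families of opposite kinds, with $(\mu_{EP},\mu_{PV})$ tending to $(3,3)$ and to $(6,6)$, respectively. The second is the more delicate, because its plates impose far more coplanarity conditions than its vertices have coordinates.

In Section \ref{secBlocks} we recall the mean value relations and introduce the finite blocks from which our examples are assembled. The main theorem is formulated in Section \ref{secMain}, together with the five classical examples. Section \ref{secFib} contains the first new construction. The second one and the proof of the theorem are the content of Section \ref{secProof}.

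\section{Face-to-Face Tessellations and Blocks}\label{secBlocks}

A \textbf{tessellation} is a locally finite family of three-dimensional convex polytopes, its cells, which cover $\R^3$ and have disjoint interiors. A finite family of this kind whose union is a convex polytope is called a \textbf{tiling}, and its members are called tiles. Both are \textbf{face-to-face} if any two members meet in a common face, possibly empty. The faces of dimension $0,1,2,3$ form the classes $V,E,P,C$ of vertices, edges, \textbf{plates} and cells.

Let $Y$ be a stationary face-to-face tessellation. As usual, we assume that the mean number of faces meeting a compact set is finite. We write $\lambda_X\in(0,\infty)$ for the intensity of the class $X$, and $\mu_{XX'}$ for the mean number of members of $X'$ incident with the typical member of $X$. Then $\lambda_X\mu_{XX'}=\lambda_{X'}\mu_{X'X}$, see \cite[Sect.~10.1]{SW}. Put
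$$\gamma:=\lambda_V\mu_{VC}=\lambda_C\mu_{CV},\qquad \iota:=\lambda_E\mu_{EP}=\lambda_P\mu_{PV}.$$
Euler's formula for the cells and for the vertex figures gives $\gamma-\iota+2\lambda_P=2\lambda_C$ and $2\lambda_E-\iota+\gamma=2\lambda_V$. Hence
\begin{equation}\label{Euler}
\varrho:=\lambda_E-\lambda_V=\lambda_P-\lambda_C,\qquad \iota=\gamma+2\varrho,
\end{equation}
and
\begin{equation}\label{Mu}
\mu_{VE}=2+\frac{2\varrho}{\lambda_V},\qquad
\mu_{EP}=\frac{\gamma+2\varrho}{\varrho+\lambda_V},\qquad
\mu_{PV}=\frac{\gamma+2\varrho}{\varrho+\lambda_C}.
\end{equation}
Thus the triple $(\mu_{VE},\mu_{EP},\mu_{PV})$ carries the same information as the ray spanned by
$$\mv(Y):=(\lambda_V,\lambda_C,\varrho,\gamma).$$

A \textbf{block} is a face-to-face tiling of the unit cube in which every facet of the cube is a facet of a single tile. Its translates by $\Z^3$, shifted by a uniform random vector from the unit cube, form a stationary face-to-face tessellation. We write $\mv(B)$ for the vector obtained in this way from the block $B$. If $f_0(K)$ and $f_2(K)$ are the numbers of vertices and facets of a tile $K$, then $K$ contributes $f_0(K)$ to $\gamma$ and $\frac12f_2(K)-1$ to $\varrho$.

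Our constructions first produce tilings that are not face-to-face. Given such a tiling, call two points equivalent if they belong to the same tiles and to the relative interior of the same face of each of them. The closures of the classes are convex polytopes, the \textbf{elements} of the tiling. Those of dimension $0,1,2$ are its vertices, edges and plates. An element is \textbf{plain} if all its faces are elements. In a face-to-face tiling every tile is plain.

\begin{proposition}\label{PropBlock}[Completion to a block]
Let $\mathcal T$ be a tiling of a convex polytope $Q$, and let $\mathcal G$ be a set of plain tiles having $n_0$ distinct vertices altogether. Let $w$ be the number of vertices of $\mathcal T$ on $\partial Q$ plus the number of pairs formed by a tile not in $\mathcal G$ and a vertex of $\mathcal T$ contained in it. Then there is a block $B$ with
$$\mv(B)=\Big(n_0,\ |\mathcal G|,\ \sum_{K\in\mathcal G}\big(\tfrac12f_2(K)-1\big),\ \sum_{K\in\mathcal G}f_0(K)\Big)+O(w).$$
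The implied constant depends only on the number of facets of $Q$.
\end{proposition}

The argument is given in Appendix \ref{secApp}.

\section{The Range of the Mean Values}\label{secMain}

\subsection{The Basic Setting}

We consider the following conditions.
\begin{description}
\item{\bf [R1]} $\mu_{EP}\ge3$ and $\mu_{PV}\ge3$.
\item{\bf [R2]} $\mu_{EP}\le6\,(1-2/\mu_{VE})$.
\item{\bf [R3]} $\mu_{PV}(\mu_{VE}-2)<\mu_{VE}\,\mu_{EP}$.
\item{\bf [R4]} $\mu_{VE}\big(1+\mu_{EP}(1-3/\mu_{PV})\big)\ge8$.
\end{description}
By (\ref{Mu}) they are equivalent, in this order, to
\begin{equation}\label{Cone}
\gamma\ge\varrho+3\max(\lambda_V,\lambda_C),\qquad \gamma\le4\varrho,\qquad\lambda_C>0,\qquad\gamma\ge3\lambda_V+3\lambda_C.
\end{equation}
The first three are the classical constraints, compare \cite{CW}. Here {\bf [R1]} and {\bf [R3]} are evident. Condition {\bf [R2]} says that $2\iota\ge3\gamma$, which holds because every vertex of a cell lies on at least three of its edges.

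Let $\mathcal K\subset\R^4$ be the closure of the cone defined by (\ref{Cone}) and $\lambda_V>0$. Its section $\gamma=12$ is the polytope
$$\lambda_V,\lambda_C\ge0,\qquad\lambda_V+\lambda_C\le4,\qquad3\le\varrho\le12-3\max(\lambda_V,\lambda_C).$$
This polytope has a pentagonal base at $\varrho=3$ and a roof whose ridge lies over the diagonal $\lambda_V=\lambda_C$. Hence $\mathcal K$ has the following seven extreme rays.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
 & $(\lambda_V,\lambda_C,\varrho,\gamma)$ & $(\mu_{VE},\mu_{EP},\mu_{PV})$ & approached by\\
\hline
1 & $(1,3,3,12)$ & $(8,\,9/2,\,3)$ & stellar subdivisions\\
2 & $(3,1,3,12)$ & $(4,\,3,\,9/2)$ & vertex truncations\\
3 & $(0,1,1,4)$ & $(\infty,\,6,\,3)$ & joins of two paths\\
4 & $(1,0,1,4)$ & $(4,\,3,\,6)$ & Voronoi diagrams\\
5 & $(1,1,3,6)$ & $(8,\,3,\,3)$ & Schlegel diagrams\\
6 & $(0,0,1,1)$ & $(\infty,\,3,\,3)$ & the Fibonacci construction\\
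7 & $(0,0,1,4)$ & $(\infty,\,6,\,6)$ & the column construction\\
\hline
\end{tabular}
\end{center}
We call a ray \textbf{accessible} if it is a limit of rays spanned by vectors $\mv(B)$ of blocks.

\subsection{Main Results}

\begin{theorem}\label{MainThm}[Range theorem]
\begin{itemize}
\item[(a)] Every stationary face-to-face tessellation of $\R^3$ satisfies {\bf [R1]}--{\bf [R4]}.
\item[(b)] Every triple of positive numbers satisfying {\bf [R1]}--{\bf [R4]} with strict inequalities is the triple $(\mu_{VE},\mu_{EP},\mu_{PV})$ of a stationary ergodic face-to-face tessellation of $\R^3$. This tessellation can be chosen to have only finitely many cells up to translation.
\end{itemize}
\end{theorem}

The ranges of pairs of mean values are obtained by projection.

\begin{corollary}\label{Cor}
For each of the following pairs, the stated conditions hold for all stationary face-to-face tessellations of $\R^3$, and all values satisfying them strictly are attained:
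\begin{itemize}
\item[(a)] $3\le\mu_{EP},\mu_{PV}\le6$;
\item[(b)] $\mu_{VC},\mu_{CV}\ge4$ and $\mu_{VC}^{-1}+\mu_{CV}^{-1}\le1/3$;
\item[(c)] $\mu_{VE},\mu_{CP}\ge4$ and $(\mu_{VE}-2)^{-1}+(\mu_{CP}-2)^{-1}\le2/3$.
\end{itemize}
\end{corollary}

Indeed, the pairs $(\mu_{EP}^{-1},\mu_{PV}^{-1})$, $(\mu_{VC}^{-1},\mu_{CV}^{-1})$ and $((\mu_{VE}-2)^{-1},(\mu_{CP}-2)^{-1})$ are linear functions on the sections $\iota=1$, $\gamma=1$ and $\varrho=1$ of $\mathcal K$, respectively. The images of these sections can be read off from the table, and relative interiors are mapped onto interiors.

Part (b) answers the question of \cite{DL} for stationary tessellations in dimension three, again up to the boundary. The harmonic degree is at least $3$, and it takes every larger value. Part (c) shows that the fatness $(\lambda_E+\lambda_P)/(\lambda_V+\lambda_C)$ is at least $5/2$ and takes every larger value.

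\begin{remark}
For $\mu_{VE}=4$ the conditions reduce to $\mu_{EP}=3$ and $9/2\le\mu_{PV}<6$. These are the bounds found in \cite{ST} for nested tessellations, although those are not face-to-face and so are not covered by Theorem \ref{MainThm}.
\end{remark}

\begin{remark}
We do not decide which boundary points of the range are attained. Nor do we claim that our tessellations are Laguerre tessellations, so the theorem does not settle the corresponding problem for $4$-polytopes.
\end{remark}

\subsection{Examples}\label{secExamples}

The following known examples show that the first five rays are accessible.
\begin{enumerate}
\item[(1)] Start from a block with a tetrahedral tile. Splitting a tetrahedron into four at an interior point adds $(1,3,3,12)$ to $\mv(B)$, and this step can be repeated indefinitely.

\item[(2)] After one such step there is an interior vertex with four edges. Replace it by a small tetrahedron having one vertex on each of these edges. This adds $(3,1,3,12)$ to $\mv(B)$. The new vertices have four edges again, so the step can be repeated.

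\item[(3)] Divide two opposite edges of a tetrahedron into $n$ segments each. The $n^2$ tetrahedra spanned by a segment of the first and a segment of the second edge form a face-to-face tiling with $2n+2$ vertices. Proposition \ref{PropBlock} gives $\mv(B)=n^2(0,1,1,4)+O(n)$.

\item[(4)] Take the Voronoi diagram of the points $(i,0,1)$ and $(0,j,-1)$, $1\le i,j\le n$. Every cell shares a plate with all $n$ cells of the other family and with at most two of its own. There are $(n-1)^2$ vertices, each lying in four cells. Intersecting with a large cube creates only $O(n)$ vertices and edges on the boundary, by planarity. We obtain $\mv(B)=n^2(1,0,1,4)+O(n)$.

\item[(5)] Paffenholz and Werner \cite{PW} constructed, for all large $n$, a $4$-polytope with $f$-vector $(n,4n-10,4n-10,n)$ all of whose $2$-faces are triangles. (These are their $2$-simple and $2$-simplicial polytopes with $g_2=0$.) Its facets have $8n-20$ triangles and hence $6n-10$ vertices in total, counted with multiplicity. Some facet has fewer than eight triangles. The Schlegel diagram based on that facet gives $\mv(B)=n(1,1,3,6)+O(1)$.
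\end{enumerate}

\section{The Fibonacci Construction}\label{secFib}

\begin{proposition}\label{PropFib}
The ray spanned by $(0,0,1,1)$ is accessible.
\end{proposition}

We stack tetrahedra along a sequence of flips in a convex polygon, a device used by Sleator, Tarjan and Thurston \cite{STT}. In terms of binary trees, our flips are those of the move-to-root rule \cite{AM}. The order of the points and their heights are chosen so that almost all tetrahedra of one round merge into a single convex cell.

\paragraph{The points.}
Let $\theta=(\sqrt5-1)/2$, and let $x_m=\{m\theta\}$ be the fractional part of $m\theta$. To the numbers $0$ and $1$ we assign the points $(0,0,0)$ and $(1,1,0)$. Then we assign to $x_1,x_2,\ldots$ successively the points $p_m=(x_m,x_m^2,h_m)$. Here $h_1=0$, and for $m\ge2$ the height $h_m$ is so large that the following holds.
\begin{description}
\item{\bf [Heights]} The point $p_m$ lies strictly above every plane through three earlier points.
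\end{description}
No such plane is vertical, since the points project to a parabola. A triple of our numbers will stand both for a triangle inscribed in the parabola and for its lift to $\R^3$.

\paragraph{Stacking tetrahedra.}
For $j\le m$ let $\Delta_m(j)$ be the triangle formed by $x_j$ and its two neighbours in the set $\{0,1,x_{j+1},\ldots,x_m\}$. Inserting $x_m,x_{m-1},\ldots,x_1$ one after another, we see that these triangles triangulate the convex polygon with vertices $0,1,x_1,\ldots,x_m$. Let $\Sigma_m$ be the lifted surface.

Call $j<m$ a \textbf{record} of $m$ if none of $x_{j+1},\ldots,x_{m-1}$ lies between $x_j$ and $x_m$. Let $j_1>\ldots>j_s$ be the records of $m$. Put $I_0=[0,1]$, and let $I_r$ be the part containing $x_m$ when $I_{r-1}$ is divided at $x_{j_r}$. Then $\Delta_{m-1}(j_r)$ is formed by $x_{j_r}$ and the ends of $I_{r-1}$. All other triangles of $\Sigma_{m-1}$ belong to $\Sigma_m$ as well, and the chord $I_s$ is a boundary edge of $\Sigma_{m-1}$.

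Round $m$ starts by attaching to $\Sigma_{m-1}$ the triangle $(I_s,x_m)$, which we call an ear. For $r=s,\ldots,1$ we then add the tetrahedron spanned by $p_m$ and $\Delta_{m-1}(j_r)$. By {\bf [Heights]} its lower facets are $\Delta_{m-1}(j_r)$ and $(I_r,x_m)$, which belong to the current surface. They are replaced by its upper facets $\Delta_m(j_r)$ and $(I_{r-1},x_m)$. At the end of the round the surface is $\Sigma_m$. Thus, after round $n$, the tetrahedra form a simplicial complex which fills the region between $\Sigma_n$ and the surface made up of $\Sigma_1$ and the ears.

\paragraph{The records.}
Let $F_0=0$, $F_1=1$, $F_2=1,\ldots$ be the Fibonacci numbers, so that $F_i\theta-F_{i-1}=(-1)^{i-1}\theta^i$. The successive minima of the sequence $(\{d\theta\})_{d\ge1}$ are the values $\theta^i$, attained at $d=F_i$ with $i$ odd. The same holds for $(\{-d\theta\})_{d\ge1}$ with $i$ even. To see this, suppose that $d>0$ and $0<(-1)^{i-1}(d\theta-d')<\theta^i$ with integers $d,d'$. Write $(d,d')=\alpha(F_i,F_{i-1})+\beta(F_{i+1},F_i)$ with integers $\alpha,\beta$. Then $0<\alpha-\beta\theta<1$. Together with $d>0$ this forces $\alpha,\beta\ge1$, whence $d\ge F_{i+2}$.

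Consequently, the records of $m$ to the left of $x_m$ are the positive numbers $m-F_i$ with $i$ odd and $\theta^i<x_m$. Those to the right are the positive numbers $m-F_i$ with $i$ even and $\theta^i<1-x_m$. For $m\ge2$ put
$$a_m=\min\{i:\theta^i<\min(x_m,1-x_m)\},\qquad b_m=\max\{i:F_i<m\}.$$
Round $m$ has at most $b_m$ tetrahedra. The indices $m-F_i$ with $a_m\le i\le b_m$ are consecutive records, and they lie alternately on the two sides of $x_m$. Writing $q_i=p_{m-F_i}$, we conclude that round $m$ contains the tetrahedra
\begin{equation}\label{Tetra}
p_m\,q_i\,q_{i+1}\,q_{i+2},\qquad a_m\le i\le b_m-2.
\end{equation}

\paragraph{Merging.}
Suppose that $b_m\ge a_m+2$, and let $K_m$ be the convex hull of the tetrahedra (\ref{Tetra}). The triangles $q_iq_{i+1}q_{i+2}$ form the graph of a function on a convex polygon. By {\bf [Heights]}, the point $q_i$ lies strictly above the plane of $q_{i+1}q_{i+2}q_{i+3}$. The function is therefore convex, and it bends strictly along every diagonal. Since $p_m$ lies above all these planes, the triangles are facets of $K_m$.

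Next, for any three earlier points $q,q',q''$, the orientation of $(q,q',q'',p_m)$ is that of the projected triangle $qq'q''$, again by {\bf [Heights]}. So every lifted side of the polygon spans with $p_m$ a triangular facet of $K_m$. The facets found so far form a closed surface, and hence there are no others. It follows that $K_m$ is the union of the tetrahedra (\ref{Tetra}) and that all its proper faces are simplices of our complex. We may thus replace these tetrahedra by $K_m$ without destroying the face-to-face property. Let $\mathcal G$ be the resulting set of cells after $n$ rounds.

\paragraph{Counting.}
Put $s_n=\sum_{m=2}^nb_m$, which is of order $n\log n$. Round $m$ leaves at most $\min(b_m,a_m+1)$ tetrahedra unmerged. Since $(x_m)$ is equidistributed, the indices with $a_m>i$ have density $2\theta^i$ for each $i\ge2$. Therefore $\sum_{m\le n}\min(b_m,a_m+1)=o(s_n)$. The cell $K_m$ has $b_m-a_m+2$ vertices, so that
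$$|\mathcal G|=o(s_n),\qquad\sum_{K\in\mathcal G}f_0(K)=s_n+o(s_n).$$
All cells are simplicial, whence $\frac12f_2(K)-1=f_0(K)-3$.

Finally we extend $\mathcal G$ to a tiling of a box $[-1,2]^2\times[-H,H]$ with $H$ large. Add a vertical prism above each triangle of the upper surface and one below each triangle of the lower surface. Divide the rest of the square $[-1,2]^2$ into the two rectangles $x\le0$ and $x\ge1$ and one trapezoid for each side of the polygon, and add prisms of full height over these pieces. We have added $O(n)$ tiles, each containing a bounded number of vertices, and the cells of $\mathcal G$ are plain. Proposition \ref{PropBlock} yields $\mv(B)=s_n(0,0,1,1)+o(s_n)$. This proves Proposition \ref{PropFib}.\hfill$\Box$

\section{The Column Construction and Proof of Theorem \ref{MainThm}}\label{secProof}

\subsection{The Column Construction}

\begin{proposition}\label{PropCol}
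The ray spanned by $(0,0,1,4)$ is accessible.
\end{proposition}

Eppstein, Kuperberg and Ziegler \cite{EKZ} obtained fat topological spheres by thickening a surface with large faces and large vertex degrees and slicing it into many layers. We carry out this plan with convex cells. The thickened faces are called columns. They are built by an induction whose product indexing resembles that of \cite{Z04}. The geometric difficulty is to make neighbouring columns meet in exactly planar walls while all other columns stay apart. We fix an integer $k\ge2$.

\paragraph{Tracks, links and columns.}
Points of $\R^3$ are now written as $(x,z,y)$. A \textbf{track} is the graph of an affine map $v:\R\to\R^2$, $x\mapsto(z,y)$. Its constant derivative is denoted by $v'$. A pair $(u,v)$ of tracks is a \textbf{link} with \textbf{vector} $a\in\R^2\setminus\{0\}$ and \textbf{centre} $m$ if
$$v(x)-u(x)=(x-m)\,a .$$
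Its \textbf{rungs} are the segments joining $u$ at the abscissa $m-r$ to $v$ at the abscissa $m+r$, where $r>0$. They lie in one plane and have the common direction $(1,(u'+v')/2)$. Seen along $u$, that is, under the projection $(x,p)\mapsto p-u(x)$, a rung is the segment from $0$ to $ra$. The same is true along $v$.

A \textbf{column} is given by tracks $v_0,\ldots,v_{2k+1}$ and \textbf{base abscissae} $x_0,\ldots,x_{2k+1}$ with $x_j-x_{j-1}>2$, subject to two conditions.
\begin{itemize}
\item Each of the pairs $(v_{j-1},v_j)$ and $(v_0,v_{2k+1})$ is a link whose centre is the mean of the two base abscissae.
\item For $|t|\le1$, the points of the tracks $v_j$ with abscissae $x_j+(-1)^jt$ are, in this order, the vertices of a planar convex polygon $\Pi_t$. Different $t$ give different planes.
\end{itemize}
The sides of $\Pi_t$ are rungs, so their directions do not depend on $t$. Hence the polygons $\Pi_t$ are the parallel sections of the convex hull of $\Pi_{-1}\cup\Pi_1$, which is combinatorially a prism. We identify the column with this polytope and call its lateral facets \textbf{walls}.

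\paragraph{Systems of columns.}
A \textbf{system} with parameters $(\ell,D)$ consists of finitely many tracks and of columns on them, all with rational data, together with a partition of the tracks into links with vector $(\ell,0)$. These links are called \textbf{ports}. Every port $e=(u,v)$ carries a rational \textbf{position} $\xi(e)$, and the positions of different ports differ by at least $D$. We put $\xi(u)=\xi(e)-\ell/2$ and $\xi(v)=\xi(e)+\ell/2$. Two further properties are required.
\begin{description}
\item{\bf [Fans]} For every track, the columns on it can be listed as $K_1,\ldots,K_r$, and there are links $e_0,\ldots,e_r$ containing it, such that $K_j$ uses $e_{j-1}$ and $e_j$, and $e_r$ is a port. The vectors of $e_0,\ldots,e_r$ have positive $z$-coordinates and strictly increasing slopes $y/z$.
\item{\bf [Separation]} Columns without a common track are disjoint.
\end{description}
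Seen along one of its tracks, a column lies in the sector spanned by the vectors of its two links at that track. So two columns of a system can meet only within a common track or within their walls on a common link.

Let $\tau_\zeta(x)=\zeta x-\zeta^2/2$ be the tangent to the parabola $z=x^2/2$ at $\zeta$. A system is \textbf{$\delta$-accurate} if the following holds for every track $v$. Its $z$-coordinate is $\tau_\zeta+h$ with $|\zeta-\xi(v)|<\delta$ and $|h|<\delta$, and its base abscissa in every column differs from $\xi(v)$ by less than $\delta$. We allow different columns to use different base abscissae on the same track. This freedom is what makes the next lemma possible.

\begin{lemma}\label{LemSys}
Let $g\ge0$ and $\ell,D\ge6$ be integers. For every $\delta>0$ there is a $\delta$-accurate system with parameters $(\ell,D)$ in which the ratio of the number of columns to the number of ports is $1-(k/(k+1))^g$. Its combinatorial structure and its positions do not depend on $\delta$.
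\end{lemma}

For $g=0$ take a single port at position $0$, with tracks $z=\tau_{\mp\ell/2}(x)$, $y=0$, and no column. The step from $g$ to $g+1$ occupies the next four paragraphs.

\paragraph{Placing the copies.}
Put $L=D$, $T=L+\ell$ and $R=2(k+1)^2T$. By the induction hypothesis we choose successively systems $\mathcal S_1,\ldots,\mathcal S_k$, where $\mathcal S_i$ has parameters $(L,R_i^2)$ with
$$R_i=R+2k(W_1+\ldots+W_{i-1}).$$
Here the integer $W_l$ bounds the absolute values of the positions of the ports of $\mathcal S_l$. The accuracy of these systems remains at our disposal.

For a port $e$ of $\mathcal S_i$, write the $z$-coordinates of its first and second track as
$$\tau_{\zeta(e)-L/2}+h^-(e)\qquad\text{and}\qquad\tau_{\zeta(e)+L/2}+h^+(e).$$
The two tracks have the same $y$-coordinate, whose derivative we call $s(e)$. Let $\ee=(e_1,\ldots,e_k)$ run through all choices of one port $e_l$ from each $\mathcal S_l$. For $1\le i\le k$ put
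\begin{align*}
A_i&=iT+\sum_{l\ne i}\zeta(e_l), & H_i&=\sum_{l<i}h^+(e_l)+\sum_{l>i}h^-(e_l),\\
S_i&=\sum_{l\ne i}s(e_l), & G_i&=\sum_l(l-i)\zeta(e_l)-\frac{i^2T}2 .
\end{align*}
With a small rational $\eta>0$ and the abbreviation $\omega=\eta(y+S_ix)$, define the affine bijection
\begin{equation}\label{Map}
(x,z,y)\longmapsto\Big(x+A_i,\ \ z+A_ix+\tfrac12A_i^2+H_i+\ell\omega,\ \ i(x+A_i)+G_i+\omega\Big).
\end{equation}
This map does not depend on $e_i$. The image of $\mathcal S_i$ is called the \textbf{copy} $(i,\ee)$, and tuples differing only in $e_i$ define the same copy. The map sends links to links and columns to columns. It acts on link vectors by $(z,y)\mapsto(z+\ell\eta y,\eta y)$. In particular, the images of ports still have the vector $a:=(L,0)$.

\paragraph{The new columns.}
Fix $\ee$ and put $Z=\sum_l\zeta(e_l)$. Let $(v_{2i-1},v_{2i})$ be the image of $e_i$ in the copy $(i,\ee)$. On these two tracks, $\omega$ is the same affine function $\omega_i$ of the new abscissa. Its derivative $\eta\sum_ls(e_l)$ does not depend on $i$, so that $\omega_{i+1}-\omega_i$ is a constant.

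The map $(x,z)\mapsto(x+A,z+Ax+A^2/2)$ takes the line $\tau_\zeta$ to $\tau_{\zeta+A}$. Moreover,
$$H_i+h^+(e_i)=H_{i+1}+h^-(e_{i+1}),\qquad G_{i+1}-G_i=-c,\qquad\text{where }c=Z+(i+\tfrac12)T .$$
For $1\le i<k$ we therefore obtain
\begin{align}
v_{2i+1}(x)-v_{2i}(x)&=\big(\tau_{c+\ell/2}(x)-\tau_{c-\ell/2}(x),\ x-c\big)+(\omega_{i+1}-\omega_i)\,(\ell,1)\nonumber\\
&=(x-c+\omega_{i+1}-\omega_i)\,(\ell,1).\label{Key}
\end{align}
Thus $(v_{2i},v_{2i+1})$ is exactly a link, with vector $b:=(\ell,1)$.

For $2\le j\le2k$ let $m_j$ be the centre of $(v_{j-1},v_j)$. Put $m_1=Z+T/2$. Choose $m_{2k+1}$ so that the centres with odd index and those with even index have the same mean $\bar m$. Introduce two new tracks by
$$v_0(x)=v_1(x)-(x-m_1)\,b,\qquad v_{2k+1}(x)=v_{2k}(x)+(x-m_{2k+1})\,b .$$
Then
$$v_{2k+1}(x)-v_0(x)=(x-\bar m)\big((k+1)b+ka\big),$$
so $(v_0,v_{2k+1})$ is a link too. Define base abscissae by $x_0=m_1-\ell/2$ and $x_j=2m_j-x_{j-1}$. Summing gives $x_0+x_{2k+1}=2\bar m$, as required.

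The rung directions $(1,(v_{j-1}'+v_j')/2)$ form an arithmetic progression with difference $(0,(a+b)/2)$. Hence every $\Pi_t$ is planar. The direction of $v_0$ differs from the first rung direction by $(0,b/2)$, which is not parallel to these planes. Hence the planes are distinct.

Now let the accuracy of the $\mathcal S_i$ tend to $0$, and let $\eta$ tend to $0$ so fast that $\omega$ tends to $0$ on all tracks and all link vectors keep positive $z$-coordinates. Then $Z\to X(\ee):=\sum_l\xi(e_l)$ and $m_j\to X(\ee)+jT/2$. The differences $x_j-x_{j-1}$ tend to $\ell$ for odd $j$ and to $L$ for even $j$, and the $z$-coordinate of $v_j$ tends to the tangent at $\lim x_j$. In the limit, the $(x,z)$-projection of $\Pi_t$ is thus inscribed in the parabola $z=(x^2-t^2)/2$. So all $\Pi_t$ are convex once we are close enough to the limit. We have obtained a column $K(\ee)$.

\paragraph{The new system.}
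It consists of all copies and all columns $K(\ee)$. Its ports are the links $(v_{j-1},v_j)$ with $j$ odd, and their positions are $X(\ee)+jT/2$. At the very end we apply the shear $y\mapsto y-z/\ell$. It turns $b$ into $(\ell,0)$ and affects no other requirement.

Accuracy follows from the convergence just described. Property {\bf [Fans]} is inherited by the old tracks, since the maps (\ref{Map}) preserve the order of the link vectors and $b$ has a larger slope than $a$. On the new tracks it holds because $b$ has a larger slope than $(k+1)b+ka$. For every tuple $\ee$ there are $k$ old ports, $k+1$ new ports and one new column. So the ratio $r$ of columns to ports becomes $(1+kr)/(k+1)$, in agreement with the lemma.

Let $N_i(\ee)$ be the plane
$$y=ix+\sum_l(l-i)\xi(e_l)-\frac{i^2T}2,\qquad0\le i\le k+1 .$$
Looking at the largest relevant index at which two tuples differ, we get two facts from the choice of the $R_l$. If $\ee\ne\ee'$, then $|X(\ee)-X(\ee')|\ge R$. If $(i,\ee)$ and $(i,\ee')$ are different copies, then $N_i(\ee)$ and $N_i(\ee')$ differ by at least $R$ in the $y$-direction. In particular, the intervals
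$$J(\ee)=[X(\ee),\,X(\ee)+(k+1)T]$$
are disjoint, and the new positions differ by at least $T\ge D$.

\paragraph{Verifying the separation.}
By compactness it suffices to show that the columns in question are disjoint in the limit. There, the copy $(i,\ee)$ lies in $N_i(\ee)$, and its port $e_i$ has moved to the position $X(\ee)+iT$. Let $U(\ee)$ be the convex hull of the parts of $N_0(\ee),\ldots,N_{k+1}(\ee)$ with abscissa in $J(\ee)$. It contains $K(\ee)$. The $y$-coordinates of $N_j(\ee)$ and $N_i(\ee)$ differ by
\begin{equation}\label{Cross}
(j-i)\big(x-X(\ee)-(i+j)T/2\big),
\end{equation}
which on $J(\ee)$ is less than $R$ in absolute value. Consequently,
\begin{equation}\label{Avoid}
\text{the only copies that meet }U(\ee)\text{ are }(1,\ee),\ldots,(k,\ee).
\end{equation}

Call $z-x^2/2$ the \textbf{depth} of a point. In the limit it is preserved by (\ref{Map}). A side of $\Pi_t$ with end abscissae $\alpha<\beta$ has depth $\frac12(x-\alpha)(\beta-x)-\frac12t^2$ at the abscissa $x$. This has two consequences.
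\begin{description}
\item{\bf [D1]} The column $K(\ee)$ has depth at most $R^2/8$, and a copy of $\mathcal S_i$ has depth at most $R_j^2/8$ for every $j>i$. Indeed, their extents in the $x$-direction are at most $R$ and $R_j$, respectively.
\item{\bf [D2]} Consider a point of a column in a copy of $\mathcal S_j$. Suppose that its abscissa has distance at least $L/2+2$ from the positions of all ports of the copy that share a track with this column. Then the point has depth greater than $R_j^2/8$. Indeed, both ends of the side of $\Pi_t$ below it are at least $1$ away in the $x$-direction, and they belong to different ports. So $\beta-\alpha\ge R_j^2-L-2$, and the depth is at least $(R_j^2-L-4)/2$.
\end{description}

Two columns of the same copy are covered by the induction hypothesis. Four cases remain.
\begin{itemize}
\item Two new columns lie over disjoint intervals $J(\ee)$.
\item Two different copies of the same $\mathcal S_i$ lie in different parallel planes.
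\item Suppose that $K(\ee)$ meets a column of a copy and has no track in common with it. By (\ref{Avoid}) the copy is $(j,\ee)$ for some $j$. Each of its ports other than $e_j$ lies, together with a neighbourhood of radius $L/2+2$ of its position, over an interval $J(\ee')$ with $\ee'\ne\ee$. So {\bf [D2]} applies to the common point, contradicting {\bf [D1]}.
\item Suppose that copies of $\mathcal S_i$ and $\mathcal S_j$ meet, where $i<j$. By {\bf [D1]} and {\bf [D2]}, the second copy can be written as $(j,\ee)$ in such a way that the common point satisfies $|x-X(\ee)-jT|<L/2+2$. This point lies in $U(\ee)$, so the first copy is $(i,\ee)$ by (\ref{Avoid}). Now (\ref{Cross}) vanishes at $x$. This gives $|x-X(\ee)-jT|\ge T/2\ge L/2+3$, a contradiction.
\end{itemize}
The proof of Lemma \ref{LemSys} is complete.\hfill$\Box$

\paragraph{Filling the complement.}
Take the system of Lemma \ref{LemSys} with $g=k$ and $(\ell,D)=(6,12)$, and let $n$ be its number of columns. Since $(k/(k+1))^k\le1/2$, it has at most $4n$ tracks. Below, $c_k$ stands for constants that depend on $k$ only. In particular, they do not depend on $\delta$.

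The \textbf{core} of a track $v$ is its segment $|x-\xi(v)|\le1-\delta$. It is contained in all columns on $v$ and meets no other column. Different cores have disjoint ranges of abscissae. A wall is \textbf{open} if its link belongs to only one column. Its relative interior then meets no other column.

We first insulate open walls and cores, using the following fact. If a polytope $K$ misses the relative interior of a polytope $F$, then some affine function is non-positive on $K$ and positive on that relative interior \cite[Thm.~20.2]{Rock}. Hence the convex hull of $F$ and of points close enough to its centroid meets $K$ only in the relative boundary of $F$.

We can therefore put flat pyramids on the open walls, one after another, each of which meets the polytopes already present only within its base. Seen along a core, the columns on the track and the pyramids on its two open walls fill one sector. Divide the complementary sector into three parts with angles less than $\pi$. Fill each part by a tetrahedron spanned by the core and two points close to its midpoint. By the same fact, all interiors remain disjoint. The relative interiors of all cores and open walls now lie in the interior of the union. The rest of a large cube $Q$ is tiled by chambers of the arrangement of all facet planes. The resulting tiling has at most $c_k$ tiles, each with at most $c_k$ faces.

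\paragraph{Slicing and counting.}
Choose a large integer $N$ such that all base abscissae belong to $\Z/N$. Cut every column along the polygons $\Pi_t$, $t\in\Z/N$, into $2N$ prisms. On each track, the cuts of all columns take place at the abscissae in $\Z/N$, and on each wall they run along rungs. Thus the slicings of neighbouring columns fit together even though their base abscissae differ, and any two prisms meet in a common face.

Let $\mathcal G$ be the set of prisms contained in the range $|t|<1-2\delta$. The lateral edges of such a prism lie in the relative interiors of cores. Each of its lateral facets either is a facet of another prism or lies in the base of one pyramid. Hence these prisms are plain.

We estimate the number $w$ in Proposition \ref{PropBlock}. Every prism meets at most $c_k$ tiles and so contains at most $c_k$ vertices of the tiling, and every vertex lies in at most $c_k$ tiles. There are at most $c_k(\delta N+1)$ prisms outside $\mathcal G$, and at most $c_k$ vertices lying in no prism. The vertices of these two kinds contribute at most $c_k(\delta N+1)$ to $w$. Every other vertex is one of at most $2N+1$ points on a core. It lies in only five tiles outside $\mathcal G$, namely two pyramids and three tetrahedra. Choosing first $\delta$ small and then $N$ large, we get
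$$w\le5\cdot4n(2N+1)+c_k(\delta N+1)\le50\,nN,\qquad n_0\le12\,nN,\qquad|\mathcal G|\ge nN .$$
Every prism has $4k+4$ vertices and $2k+4$ facets. Proposition \ref{PropBlock} therefore provides a block $B$ with
$$|\mathcal G|^{-1}\,\mv(B)=(k+1)\,(0,0,1,4)+O(1),$$
where the implied constant does not depend on $k$. Letting $k\to\infty$ proves Proposition \ref{PropCol}.\hfill$\Box$

\subsection{Completion of the Proof}

\paragraph{An inequality for finite tilings.}
Let $\mathcal D$ be a triangulation of a convex $3$-polytope. Let $M_{\mathcal D}$ be the Jacobian matrix of the total dihedral angles around the interior edges with respect to the lengths of the interior edges. This matrix is symmetric. Izmestiev and Schlenker \cite{IS} proved the following. If $\mathcal D$ has $m$ interior vertices and $m'$ vertices in the relative interiors of facets, then $M_{\mathcal D}$ has exactly $m$ negative eigenvalues and a kernel of dimension $3m+m'$. In particular, $M_{\mathcal D}$ is positive definite if $\mathcal D$ uses only the vertices of the polytope.

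Consider now a face-to-face tiling of a cube with $f_0^\circ$ interior vertices and $f_1^\circ$ interior edges. Let $\mathcal D$ be a triangulation refining it without new vertices, for instance a pulling triangulation \cite{DRS}. The interior edges of $\mathcal D$ are edges of the tiling, diagonals of its interior plates, or edges running through the interior of a tile.

The principal submatrix of $M_{\mathcal D}$ belonging to the edges of the last kind is block diagonal, with one block for each tile. Each block is the matrix of the triangulation of that tile and hence is positive definite. So $M_{\mathcal D}$ has at least as many positive eigenvalues as there are edges of the last kind. It also has at least $4f_0^\circ$ non-positive eigenvalues. Therefore
\begin{equation}\label{Finite}
f_1^\circ+\sum_F\big(f_0(F)-3\big)\ge4f_0^\circ,
\end{equation}
where the sum runs over the interior plates $F$.

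\paragraph{Proof of part (a).}
Only {\bf [R4]} remains to be shown. We apply (\ref{Finite}) to the tiling induced by $Y$ in a cube $Q_r$ of side length $r$. Let $F$ be a plate of $Y$ that meets the interior of $Q_r$. Every vertex of $F\cap Q_r$ is a vertex of $F$ or lies on $\partial Q_r$, and each facet of the cube contains at most two of them. Thus the sum in (\ref{Finite}) is at most
\begin{align*}
&\#\{\text{incident vertex--plate pairs with the vertex in }Q_r\}\\
&\qquad-3\,\#\{\text{plates inside }Q_r\}+12\,\#\{\text{plates meeting }\partial Q_r\}.
\end{align*}
For every class of faces, the mean number meeting $Q_r$ and the mean number inside $Q_r$, divided by $r^3$, both converge to the intensity \cite[Thm.~4.1.3]{SW}. Taking expectations and letting $r\to\infty$, we obtain
$$\lambda_E+\iota-3\lambda_P\ge4\lambda_V .$$
Division by $\lambda_V/2$ gives {\bf [R4]}.

\paragraph{Proof of part (b).}
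A triple satisfying the conditions strictly corresponds, by (\ref{Mu}), to a vector $\mv$ in the interior of $\mathcal K$. By Subsection \ref{secExamples} and Propositions \ref{PropFib} and \ref{PropCol}, all seven extreme rays of $\mathcal K$ are accessible. So the closure of the convex cone generated by the vectors $\mv(B)$ contains $\mathcal K$. A convex set has the same interior as its closure. Hence there are finitely many blocks $B_1,\ldots,B_q$ and probabilities $\pi_1,\ldots,\pi_q$ such that $\sum_i\pi_i\mv(B_i)$ is a positive multiple of $\mv$.

Fill the cubes of the lattice $\Z^3$ independently, using $B_i$ with probability $\pi_i$, and shift the result by a uniform random vector from the unit cube. All blocks agree on the boundary of the cube, so we obtain a face-to-face tessellation $Y$. It is stationary and ergodic, it has finitely many cells up to translation, and $\mv(Y)=\sum_i\pi_i\mv(B_i)$. By (\ref{Mu}) it has the prescribed mean values.\hfill$\Box$

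\appendix
\section{Argument for Proposition \ref{PropBlock}}\label{secApp}

We first justify the description of the elements. For a point $q$ and a tile $K\ni q$, let $F_K$ be the face of $K$ containing $q$ in its relative interior. Let $q'$ lie in the relative interiors of all these faces. The tiles containing $q$ have the same tangent cones at $q'$ as at $q$, and these cones fill the tangent cone of $Q$. So $q'$ lies in no further tile. The class of $q$ is therefore the intersection of the relative interiors of the $F_K$. Its closure is the polytope $\bigcap_KF_K$, which is a union of classes.

After scaling we may assume that $Q$ lies in the interior of a cube $Q'$ which is concentric with the unit cube and smaller than it. Tile $Q'\setminus Q$ by the chambers of the facet planes of $Q$. Tile the region between the two cubes by the six convex hulls of corresponding facets. The number of new tiles and new vertices is bounded in terms of the number of facets of $Q$. Each new tile meets $Q$ in a face of $Q$, so the elements within $Q$ are unchanged. The number of incidences between vertices and tiles outside $\mathcal G$ is thus still $O(w)$.

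Vertices and edges are always plain. Replace every non-plain plate by the triangles joining one of its relative interior points to the edges in its boundary. This affects neither a plain tile nor a facet of the unit cube. Then replace every non-plain tile by the pyramids joining one of its interior points to the polygons now forming its boundary. The resulting family of polytopes is closed under taking faces, and their relative interiors are disjoint. Hence we have obtained a block $B$, and it contains all tiles of $\mathcal G$.

If a tile contains $s$ vertices, then the edges on its boundary form a simple planar graph and number at most $3s$. So the tile, or the pyramids replacing it, have $O(s)$ vertices and facets in total. The tiles of $B$ outside $\mathcal G$ therefore contribute $O(w)$ to each coordinate of $\mv(B)$.\hfill$\Box$

\end{document}
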